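\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\pa}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\sV}{\mathscr V}
\newcommand{\sff}{\mathsf f}

\title[The Vlasov-Maxwell-Landau system with unprepared data]{The relativistic Vlasov-Maxwell-Landau system with unprepared data: classical limit and collisional heating}
\author{Claude}
\date{Autonomous unpublished manuscript}

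\begin{document}

\begin{abstract}
We study the two-species relativistic Vlasov-Maxwell-Landau system near equilibrium on the torus. We prove global well-posedness, with a smallness threshold and estimates independent of the light speed $c\in[1,\infty]$, for data with polynomial momentum tails and with no preparation of the electromagnetic field. We then describe the solution for all times up to an error $O(1/c)$, which is optimal. The description consists of a solution of the Vlasov-Poisson-Landau system, a damped electromagnetic wave, and a rise in temperature on the time scale $c^2$, governed by a scalar differential equation. In particular, the classical limit is uniform in time if and only if the initial transverse field energy tends to zero.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a hot dilute plasma, charged particles interact through the electromagnetic field that they generate and through grazing Coulomb collisions. The relativistic Vlasov-Maxwell-Landau (RVML) system accounts for both mechanisms. When the light speed $c$ is large, one expects to be able to replace it by the Vlasov-Poisson-Landau (VPL) system, in which the field is electrostatic and the particles are Newtonian.

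The obstacle is the transverse part of the field. It oscillates with frequency of order $c$, and on the torus it cannot disperse. Only collisions damp it, and they need a time of order $c^2$ to do so. During this long time the electric field acts on fast particles, whose collisional friction is weak. Cao, He, Lei and Xiao \cite{CHLX} justified the limit for data expanded in powers of $1/c$ in such a way that the transverse field has size $c^{-3}$.

Here we remove this restriction and determine the effect of a transverse field whose size is independent of $c$. The proof has three main ingredients:

$\bullet$ a momentum weight, built from the fields, which is almost constant along particle trajectories;

$\bullet$ a reference Maxwellian whose temperature follows the energy released by the waves;

$\bullet$ one linear estimate, uniform in $c$, which controls both the solution and its distance to a two-scale approximation.

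\subsection{Related works}

\subsubsection{Non-relativistic equations}
Guo constructed global solutions near Maxwellians for the Landau equation \cite{G02} and the VPL system \cite{G12}, and Duan \cite{Duan} treated the Vlasov-Maxwell-Landau system. Perturbations with polynomial tails were studied by Carrapatoso and Mischler \cite{CM}, following the method of \cite{GMM}, and in the presence of fields by Cao, Deng and Li \cite{CDL}.

\subsubsection{Relativistic equations}
The linearized relativistic Landau operator was analyzed by Lemou \cite{Lemou}. Strain and Guo \cite{SG} proved global stability for the RVML system on the torus at a fixed light speed. Bounded domains are considered in \cite{DGY}.

\subsubsection{The classical limit}
For collisionless plasmas we refer to \cite{Sch} for finite times and to \cite{HNR} for long times, and for the relativistic Boltzmann equation to \cite{COWX}. Jiang, Lei and Zhao \cite{JLZ} considered the Vlasov-Maxwell-Boltzmann system on $\R^3$ with Newtonian particles. They obtained uniform bounds without preparation for hard spheres, and used an expansion in $1/c$ for soft potentials. Smith \cite{Smith} recently proved a uniform-in-time limit, with the sharp rate $1/c$ and transverse fields of order one, for the linearized collisionless system around the Poisson equilibrium on $\R^3$. There the waves disperse. For the RVML system, the closest result that we know is \cite{CHLX}.

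Several of our tools adapt earlier ideas. Putting the electrostatic potential into the weight is due to Guo \cite{G12}. Our correction for the transverse field is a regularized Fourier version of the division by $c|k|\pm k\cdot v$ of Glassey and Strauss \cite{GS}. Integration by parts in time through the vector potential also appears in \cite{Smith}. The splitting into a Gaussian part and a tail goes back to Caflisch \cite{Caf}, and we place the force terms in the tail equation as Duan and Liu do in \cite{DL}. The macroscopic estimates follow the scheme of \cite{DS}. The coercivity proof is in the spirit of \cite{DV}. Collisional absorption of waves is well known in physics \cite{DO}.

\subsection{The RVML system and the VPL system}
Let $\mathbb T^3=(\R/2\pi\mathbb Z)^3$ have total measure one. As in \cite{CHLX}, all physical constants other than $c$ equal one. Put
\[
\gamma=\gamma_p=\sqrt{1+|p|^2/c^2},\qquad v=v_p=\frac p\gamma,\qquad H=\frac{|p|^2}{1+\gamma},\qquad \mu_T=\frac{e^{-H/T}}{\int e^{-H/T}\,dp},
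\]
so that $\nabla_pH=v$. For a pair $u=(u_+,u_-)$ write $u^s=u_++u_-$, $u^d=u_+-u_-$, $\rho[u]=\int u^d\,dp$ and $j[u]=\int vu^d\,dp$. With $j=j[F]$, the RVML system is
\begin{gather}
\pa_tF_\pm+v\cdot\nabla_xF_\pm\pm\cF\cdot\nabla_pF_\pm=Q(F^s,F_\pm),\qquad \cF=E+c^{-1}v\times B,\label{vl}\\
\pa_tE=c\nabla_x\times B-j,\quad \pa_tB=-c\nabla_x\times E,\quad \nabla_x\cdot E=\rho[F],\quad\nabla_x\cdot B=0.\label{mx}
\end{gather}
The collision operator is that of \cite{SG,CHLX}:
\begin{gather*}
Q(G,F)=\nabla_p\cdot\int\Phi(p,q)\big[G(q)\nabla F(p)-F(p)\nabla G(q)\big]dq,\qquad \Phi=\frac{r^2\mathcal S}{\gamma_p\gamma_q\varrho^3},\\
r=\gamma_p\gamma_q-\frac{p\cdot q}{c^2},\qquad\varrho=c\sqrt{r^2-1},\qquad \mathcal S=\varrho^2I-(p-q)\otimes(p-q)+(r-1)(p\otimes q+q\otimes p).
\end{gather*}

Let $\PP$ be the orthogonal projection onto divergence-free fields of mean zero, and let $\QQ=I-\PP$. The VPL system is the case $c=\infty$. In it $v=p$, $r=1$, $\varrho=|p-q|$ and $\cF=E$, the field $B$ is constant, and \eqref{mx} is replaced by
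\begin{equation}\label{vp}
E=\QQ E,\qquad \nabla_x\cdot E=\rho[F],\qquad \pa_tE=-\QQ j .
\end{equation}
For $c=\infty$ we write $Q^\infty$, $\Phi^\infty$ and $M_T$ in place of $Q$, $\Phi$ and $\mu_T$.

Let $\bar B$ be the conserved mean of $B$. We call the data \emph{admissible} if they satisfy the constraints in \eqref{mx} or \eqref{vp}, and
\[
F_{0,\pm}\ge0,\qquad\iint F_{0,\pm}=1,\qquad \iint pF_0^s+\frac1c\int E_0\times B_0=0 .
\]
These conditions are preserved in time, and so is the energy $\mathcal H=\iint HF^s+\frac12\|E\|^2+\frac12\|B-\bar B\|^2$.

\subsection{Reformulation}
Write $E_T=\PP E$ and $E_L=\QQ E=\bar E(t)-\nabla_x\phi$, where $\bar E$ is the mean of $E$ and $\phi$ has mean zero. Define $A=\PP A$ by $c\nabla_x\times A=B-\bar B$. Then
\begin{equation}\label{pot}
\pa_tA=-E_T,\qquad \pa_tE_T=-c^2\Delta A-\PP j,\qquad \pa_tE_L=-\QQ j .
\end{equation}
We record the transverse field in the two equivalent forms
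\[
W=(E_T,B-\bar B),\qquad \cU=E_T+i|\nabla|^{-1}\nabla_x\times B=E_T+ic|\nabla|A .
\]
Thus $\|\cU\|=\|W\|$ and $\|A\|_{H^{s+1}}\lesssim c^{-1}\|W\|_{H^s}$. For $c=\infty$ we put $A=0$, $W=0$, $\cU=0$.

Let $\mathfrak e(T)=\int H\mu_T\,dp$. Define the final temperature $T_*$, the running temperature $T(t)$ and the perturbation $f$ by
\begin{equation}\label{temp}
2\mathfrak e(T_*)=\mathcal H=2\mathfrak e(T(t))+\mathcal W(t),\qquad \mathcal W=\frac12\|W\|^2-\int A\cdot j-\|A\|^2,\qquad f=F-\mu_{T(t)} .
\end{equation}
The last two terms of $\mathcal W$ remove the fast oscillation of the wave energy. Finally, put
\[
\mathscr T_\pm=\pa_t+v\cdot\nabla_x\pm\cF\cdot\nabla_p,\qquad \sV_\pm u=\mathscr T_\pm u-Q(F^s,u).
\]
Then \eqref{vl} reads $\sV_\pm F_\pm=0$, or
\begin{equation}\label{feq}
\sV_\pm f_\pm=\pm T^{-1}E\cdot v\mu_T+Q(f^s,\mu_T)-\dot T\pa_T\mu_T .
\end{equation}

\subsection{Notations and function spaces}
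No constant depends on $c$ or on $T\in[\frac12,2]$, and $\delta_0$ denotes a small positive constant. We write $\|\cdot\|$ for the $L^2$ norm, $\pa^\alpha$ for derivatives in $x$, and a hat for Fourier coefficients in $x$, indexed by $k\in\mathbb Z^3$. Let $|u|_{H^s_l}=\|\jp p^lu\|_{H^s(\R^3)}$, $L^2_l=H^0_l$, and $H^nH^s_l=H^n(\mathbb T^3;H^s_l)$. Our main norms are
\[
\|u\|_{n,l}^2=\sum_{|\alpha|\le n}\|\pa^\alpha u\|^2_{L^2L^2_{l-3|\alpha|}},\qquad [u]_{n,l}^2=\sum_{|\alpha|\le n}\|\pa^\alpha u\|^2_{L^2H^1_{l-3|\alpha|-3/2}} .
\]
The energy functional and the dissipation rate are
\[
\cE_{n,l}=\|f\|_{n,l}^2+\|E_L\|_{H^n}^2+\|W\|_{H^n}^2,\qquad \cD_{n,l}=[f]_{n,l}^2+\|E_L\|_{H^n}^2+c^{-2}\|W\|_{H^{n-1}}^2 .
\]
We shall also use
\[
|\xi|_p^2=\jp v^{-3}\big(|\xi|^2+|v\times\xi|^2\big),\qquad\kappa=\jp v^{-2}\jp p^{-1}\ge\jp p^{-3},\qquad \gamma\jp v\approx\jp p .
\]
Given $N$ and $\ell$, a \emph{solution} is a distributional solution such that $F$ is continuous in time for $\|\cdot\|_{N,\ell}$, $(E,B)$ is continuous in $H^N$, and $\jp p^{\ell-3|\alpha|}|\nabla_p\pa^\alpha F|_p\in L^2_{\rm loc}(dt;L^2_{x,p})$ for $|\alpha|\le N$.

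\subsection{Main results}

\begin{theorem}[Uniform global existence]\label{T1}
There is an absolute constant $\ell_0$ with the following property. Let $N\ge3$ and $\ell\ge\ell_0+3N$. There are $\varepsilon_0,C>0$, depending only on $N$, $\ell$ and an upper bound for $|\bar B|$, such that for every $c\in[1,\infty]$, all admissible data with
\[
\varepsilon:=\|F_0-\mu_1\|_{N,\ell}+\|E_0\|_{H^N}+\|B_0-\bar B\|_{H^N}\le\varepsilon_0
\]
generate a unique global solution. It satisfies $F_\pm\ge0$, $|T(t)-1|\le C\varepsilon$, and
\begin{equation}\label{glob}
\sup_{t\ge0}\cE_{N,\ell}(t)+\int_0^\infty\cD_{N,\ell}\,dt\le C\varepsilon^2 .
\end{equation}
If $c<\infty$ and $1\le i\le N$, then
\begin{equation}\label{decay}
\cE_{N-i,\ell-2i}(t)+|T(t)-T_*|\le C\varepsilon^2(1+t/c^2)^{-i}.
\end{equation}
\end{theorem}

To state the limit theorem, let $\cU_0$ be the initial transverse field of the RVML solution and let $\Theta_0$ be the final temperature of the VPL solution. Define $\Gamma(\tau)$ and $\Theta(\tau)$ for $\tau\ge0$ by
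\begin{equation}\label{ode}
\Gamma'=\nu(\Theta):=\frac{4}{3\sqrt\pi}\,\Theta^{-3/2},\qquad\Gamma(0)=0,\qquad
\Theta=\Theta_0+\frac16\Big(\|\cU_0\|^2-\big\|e^{\Gamma\Delta^{-1}}\cU_0\big\|^2\Big).
\end{equation}
Here $e^{\Gamma\Delta^{-1}}$ multiplies the mode $k\ne0$ by $e^{-\Gamma/|k|^2}$.

\begin{theorem}[Classical limit for all times]\label{T2}
Let $N=3$, $\ell\ge\ell_0+40$, $\ell'=\ell-30$, $n\in\{0,1,2\}$, and let $\varepsilon_0$ be small enough. Let $(F^c,E^c,B^c)$ and $(F^\infty,E^\infty)$ be solutions given by Theorem \ref{T1}, with light speeds $c\in[1,\infty)$ and $\infty$. Assume $\|\nabla_pF_0^\infty\|_{2,\ell}<\infty$, and put
\[
\eta_n=\|F_0^c-F_0^\infty\|_{n,\ell'}+\|\QQ E_0^c-E_0^\infty\|_{H^n}.
\]
Then for all $t\ge0$,
\begin{align}
\big\|F^c(t)-F^\infty(t)-\big(M_{\Theta(t/c^2)}-M_{\Theta_0}\big)\big\|_{n,\ell'}+\|E_L^c(t)-E^\infty(t)\|_{H^n}&\le C(\eta_n+c^{-1}),\label{lim1}\\
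\big\|\cU(t)-e^{-it\sqrt{2-c^2\Delta}}\,e^{\Gamma(t/c^2)\Delta^{-1}}\cU_0\big\|_{H^n}&\le C(\eta_n+c^{-1}).\label{lim2}
\end{align}
The constant $C$ depends only on $\ell$ and on bounds for $|\bar B|$ and $\|\nabla_pF^\infty_0\|_{2,\ell}$.
\end{theorem}

\begin{corollary}[Range of validity of the VPL system]\label{C1}
In the setting of Theorem \ref{T2},
\begin{align}
\|F^c(t)-F^\infty(t)\|_{0,\ell'}&\le C\big(\eta_0+c^{-1}+\|\cU_0\|^2\min\{1,t/c^2\}\big),\label{up}\\
\sup_{t\ge0}\|F^c(t)-F^\infty(t)\|_{0,\ell'}&\ge C^{-1}\|\cU_0\|^2-C(\eta_0+c^{-1}).\label{low}
\end{align}
If $\eta_0=O(1/c)$ and $\cU_0\neq0$ is independent of $c$, then
\begin{equation}\label{sharp}
\liminf_{c\to\infty}\ c\,\sup_{t\ge0}\|(F^c-F^\infty)^d(t)\|>0 .
\end{equation}
Hence the rate $1/c$ in \eqref{lim1} is optimal.
\end{corollary}

\begin{remark}[Comparison with \cite{CHLX}]
The existence theorem of \cite{CHLX} requires $c$ to be large, $\cU_0=O(c^{-3})$, and $(F_0-\mu_1)/\sqrt{\mu_1}$ to be small in a weighted $H^5_x$ space. Theorem \ref{T1} covers those data. It also allows every $c\ge1$, transverse fields of size $\varepsilon_0$, polynomial tails and $H^3_x$ regularity. We do not propagate exponential weights, and we have not optimized $\ell_0$.
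\end{remark}

\begin{remark}[Uniformity in time]
Suppose $\eta_0\to0$ as $c\to\infty$. Then $F^c-F^\infty\to0$ on every interval of length $o(c^2)$, and uniformly on $[0,\infty)$ if and only if $\|\cU_0\|\to0$. If $\eta_0=O(1/c)$, the uniform rate $1/c$ obtained in \cite{CHLX} holds for the particles if and only if $\|\cU_0\|=O(c^{-1/2})$. For example, take $F_0=M_1$, $E_0=0$, and a small nonconstant divergence-free $B_0$. The VPL solution stays equal to $M_1$, while the RVML solution reaches the temperature $1+\frac16\|B_0-\bar B\|^2+O(1/c)$.
\end{remark}

\begin{remark}[The mean electric field]
In \cite{G12,CHLX} the limiting field is a gradient. On the torus, \eqref{vp} also contains the mean field $\bar E$, which is driven by the mean current. By \eqref{lim1} it cannot be dropped in general. If $F_0(-x,-p)=F_0(x,p)$ and $E_0$ is odd, then $\bar E\equiv0$ by uniqueness, and \eqref{vp} is the usual Poisson coupling.
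\end{remark}

\section{Basic estimates}

Since $H\ge\jp p-1$, the function $\mu_T$ and its derivatives in $p$, $T$ and $c^{-2}$ decay exponentially, uniformly in $c$. In particular
\begin{equation}\label{mum}
|\mu_T-M_T|_{H^s_l}\le C_{s,l}c^{-2},\qquad \mathfrak e(T)=\tfrac32T+O(c^{-2}),\qquad \mathfrak e'(T)\approx1 .
\end{equation}
Moments of $\mu_T$ are continuous in $(c^{-1},T)\in[0,1]\times[\frac12,2]$ and smooth in $T$. Those that are positive on this set are therefore bounded below.

\subsection{Estimates of the collision kernel}

\begin{lemma}\label{Lker}
Let $z=p-q$, and let $\Pi$ be the projection onto $(v_p-v_q)^\perp$. Then
\begin{gather}
\frac{\gamma_p}{8\gamma_q^4|z|}\,\Pi\le\Phi\le\frac{8\gamma_p\gamma_q^5}{|z|}\,\Pi,\label{k1}\\
|\nabla_q\cdot\Phi|\lesssim\frac{\gamma_p^2\gamma_q^5}{|z|^2},\qquad \Big|\nabla_p\cdot\nabla_q\cdot\Phi-\frac{8\pi}{\gamma_p}\delta_{p=q}\Big|\lesssim\frac{\gamma_q^2}{c^2|z|},\label{k2}\\
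|z|\,|\Phi-\Phi^\infty|+|z|^2|\nabla_q\cdot(\Phi-\Phi^\infty)|\lesssim c^{-2}\jp p^4\jp q^7 .\label{k3}
\end{gather}
\end{lemma}

\begin{proof}
The case $c=\infty$ is classical, so let $c<\infty$. Put $y=\gamma_qp-\gamma_pq=\gamma_p\gamma_q(v_p-v_q)$. From $p\cdot y=c^2(r\gamma_p-\gamma_q)$ and $q\cdot y=c^2(\gamma_p-r\gamma_q)$ we get $\mathcal Sy=0$. Also $\mathcal S(p\times q)=\varrho^2\,p\times q$, and expansion gives
\[
\varrho^2=|y|^2-c^{-2}|p\times q|^2,\qquad\operatorname{tr}\mathcal S=\varrho^2+|y|^2 .
\]
Hence $\varrho^2\Pi\le\mathcal S\le|y|^2\Pi$. Now use $\gamma_q\,p\times q=y\times q$ and $y=\gamma_qz-(\gamma_p-\gamma_q)q$, together with $|\gamma_p-\gamma_q|\le|z|/c$ and $\gamma_q-|q|/c\ge1/(2\gamma_q)$. We obtain
\begin{equation}\label{k4}
\frac{|y|}{\gamma_q}\le\varrho\le|y|,\qquad\frac{|z|}{2\gamma_q}\le|y|\le2\gamma_q|z|,\qquad\frac{\gamma_p}{2\gamma_q}\le r\le2\gamma_p\gamma_q ,
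\end{equation}
and \eqref{k1} follows.

Next we have (compare \cite[Lemma 3]{SG})
\begin{equation}\label{k5}
\nabla_q\cdot\Phi=\frac{2r^2(rp-q)}{\gamma_p\gamma_q\varrho^3},\qquad\nabla_p\cdot\nabla_q\cdot\Phi=\frac{8\pi}{\gamma_p}\delta_{p=q}+\frac{4r}{c^2\gamma_p\gamma_q\varrho}.
\end{equation}
To check this, regard the mass shell as a hyperbolic space with volume $dq/\gamma_q$. Its geodesic spheres about $p$ are Euclidean spheres of radius $\varrho$. The vector $\varrho^{-2}\mathcal S\xi$ is the spatial part of the projection of the constant four-vector $(0,\xi)$ onto their tangent planes. That projection has divergence $2\varrho^{-2}\xi\cdot(rp-q)$, which gives the first formula. As a function of $p$, the vector $rp-q$ is the spatial part of the outward radial field of length $\varrho$ about $q$. So $2r^2\varrho^{-3}(rp-q)$ has flux $8\pi r^2$ through a sphere of area $4\pi\varrho^2$. Since $r$ grows at the rate $\varrho/c^2$ along radii, the second formula follows. This description also gives $|rp-q|\le\gamma_p\varrho$, and \eqref{k4} then yields \eqref{k2}.

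Finally let $\varpi=c^{-2}\jp p^2\jp q^2$. If $\varpi\gtrsim1$, then \eqref{k3} follows from \eqref{k1} and \eqref{k2}. If $\varpi$ is small, then $\gamma_p$, $\gamma_q$, $r$ and $\varrho/|z|$ all equal $1+O(\varpi)$, and $r-1=\varrho^2/(c^2(r+1))\lesssim|z|^2/c^2$. Thus $\mathcal S=|z|^2I-z\otimes z+O(\varpi|z|^2)$ and $rp-q=z+O(\varpi|z|)$, which gives \eqref{k3}.
\end{proof}

\subsection{Estimates of the collision operators}
Write $Q(G,F)=\nabla_p\cdot(a[G]\nabla F-b[G]F)$, where $a[G]=\int\Phi G\,dq$ and $b[G]=-\int(\nabla_q\cdot\Phi)G\,dq$. Let $\sigma=a[\mu_T]$. Since $\Phi v_p=\Phi v_q$, we have $b[\mu_T]=-\sigma v/T$.

\begin{lemma}\label{LQ}
We have $\sigma\xi\cdot\xi\approx|\xi|_p^2$ and $|\sigma v|\lesssim\jp v^{-2}$. If $|G|_{L^2_{10}}\le1$, then $b[G]=b_1+b_2$ and
\begin{equation}\label{ab}
|a[G]\xi\cdot\xi|\lesssim|\xi|_p^2,\qquad|b_1|\lesssim\jp v^{-2},\qquad\|\jp p^3b_2\|_{L^6}\lesssim1,\qquad|\nabla_p\cdot b[G]|\lesssim\kappa+|G| .
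\end{equation}
For every $l\in\R$,
\begin{gather}
|Q(G,F)|_{H^{-1}_l}\lesssim|G|_{L^2_{10}}|F|_{H^1_l},\qquad \Big|\int vQ(G,F)\,dp\Big|\lesssim|G|_{L^2_{10}}|F|_{L^2_{10}},\label{Q1}\\
|(Q-Q^\infty)(G,F)|_{H^{-1}_l}\lesssim c^{-2}|G|_{L^2_{10}}|F|_{H^1_{l+4}} .\label{Q2}
\end{gather}
\end{lemma}

\begin{proof}
The identity $|v_p-v_q|\,|\Pi\xi|=|(v_p-v_q)\times\xi|$ implies $\jp{v_p}|\Pi\xi|\lesssim\jp q(|\xi|+|v_p\times\xi|)$. By Cauchy-Schwarz, $\int\jp q^7|z|^{-1}|G|\,dq\lesssim\jp p^{-1}$. With \eqref{k1} this bounds $a[G]$. For the lower bound on $\sigma$, integrate \eqref{k1} over $|q|\le1$, and note that $\int_{|q|\le1}|(v_p-v_q)\times\xi|^2dq\approx|v_p\times\xi|^2+|\xi|^2$. By rotational symmetry $v$ is an eigenvector of $\sigma$, which gives the bound on $\sigma v$.

Let $b_1$ and $b_2$ be the contributions of $|z|>\jp p/2$ and $|z|\le\jp p/2$. The bound on $b_1$ follows from \eqref{k2}. Moreover $\jp p^3|b_2|\lesssim|\cdot|^{-2}*(\jp\cdot^{10}|G|)$, which lies in $L^6$ by the Hardy-Littlewood-Sobolev inequality. The bound on $\nabla_p\cdot b$ follows from \eqref{k2} and $c^{-2}\lesssim\jp v^{-2}$.

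Thus $a\in L^\infty$ and $b\in L^\infty+L^6$. Since $H^1\subset L^2\cap L^3$, the first estimate in \eqref{Q1} follows. The same argument with \eqref{k3} gives \eqref{Q2}. For the second estimate in \eqref{Q1}, integrate by parts twice. The first two derivatives of $v$ are bounded, and $\jp p^{-5}\nabla_p\cdot a\in L^6$ by \eqref{k2} with $p$ and $q$ exchanged.
\end{proof}

Put $m=\sqrt{\mu_T/T}$ and
\[
(Lh)_\pm=-m^{-1}\big[2Q(\mu_T,mh_\pm)+Q(mh^s,\mu_T)\big].
\]
Let $P$ be the $L^2_p$ projection onto the span of $(m,0)$, $(0,m)$, $(p_im,p_im)$ and $(Hm,Hm)$. Then $LP=0$. The following weak form of coercivity is all that we need, and it has a short proof valid for all $c$.

\begin{lemma}\label{Lco}
For $c\in[1,\infty]$, we have $\int Lh\cdot h\,dp\ge\delta_0|(I-P)h|^2_{H^1_{-7}}$.
\end{lemma}

\begin{proof}
By density we may assume $h\in C_c^\infty$. Write $mh_\pm=\mu_T\varphi_\pm$. Symmetrization gives
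\[
\int Lh\cdot h=\frac T2\sum_{\iota,\iota'=\pm}\iint\mu_T(p)\mu_T(q)\,\Phi\big(\nabla\varphi_\iota(p)-\nabla\varphi_{\iota'}(q)\big)\cdot\big(\nabla\varphi_\iota(p)-\nabla\varphi_{\iota'}(q)\big).
\]
Let $(p,\iota)$ be random with law proportional to $\jp p^{-7}\mu_T$, put $X=\nabla\varphi_\iota(p)$, and let primes denote an independent copy. By \eqref{k1},
\[
\int Lh\cdot h\gtrsim\mathbb E\,|(v-v')\times(X-X')|^2 .
\]
Subtracting one function $\beta\cdot p+\theta H$ from both $\varphi_\pm$ changes neither side, nor $(I-P)h$. So we may assume $\mathbb EX=0$ and $\mathbb E\,v\cdot X=0$. We have $\mathbb Ev=0$ and $\mathbb E\,v\otimes v=\tau I$ with $\tau\approx1$. The term $v\times X'+v'\times X$ has mean zero in each of the two variables, so it is orthogonal to $v\times X+v'\times X'$. Therefore
\[
\mathbb E|(v-v')\times(X-X')|^2\ge\mathbb E|v\times X'+v'\times X|^2=4\tau\,\mathbb E|X|^2+2|\mathbb E\,v\otimes X|^2\ge4\tau\,\mathbb E|X|^2 .
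\]
Since $\jp p^{-7}\mu_T$ decreases radially, for $\omega\in\mathbb S^2$ and $\frac12\le s\le1\le R$ we have
\[
(\jp\cdot^{-7}\mu_T)(R\omega)\,|\varphi(R\omega)-\varphi(s\omega)|^2\le4R\int_s^R\big(\jp\cdot^{-7}\mu_T|\nabla\varphi|^2\big)(s'\omega)\,s'^2\,ds' .
\]
Multiply by $R^2\jp R^{-5}$, integrate, and use the Poincar\'e inequality on the unit ball. After subtracting constants from $\varphi_\pm$ we get $\int\jp p^{-12}\mu_T|\varphi_\pm|^2\lesssim\mathbb E|X|^2$. Since $h=Tm\varphi$, the modified $h$ satisfies $|h|^2_{H^1_{-7}}\lesssim\mathbb E|X|^2$. Finally, $P$ is bounded on $H^1_{-7}$.
\end{proof}

\subsection{Weighted estimates}
In the next lemma $(F,E,B)$ and $T(t)\in[\frac12,2]$ are given coefficients, which need not solve the system.

\begin{lemma}\label{Ltail}
Let $\ell_0$ be a large absolute constant, $N\ge3$ and $\ell\ge\ell_0+3N$. There are $K,R>0$ such that, with $\chi=\mathbf 1_{|p|\le R}$, the following holds for small $\epsilon$. Suppose that $\|F-\mu_T\|_{H^NL^2_{10}}+\|(E,B-\bar B)\|_{H^N}\lesssim\epsilon$, and that weights $\lambda_\pm(t,x,p)$ satisfy
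\begin{equation}\label{wt}
|\lambda_\pm-\jp p^2|\lesssim\epsilon\jp p^2,\qquad|\nabla_p\lambda_\pm-2p|\lesssim\epsilon\jp p,\qquad|\mathscr T_\pm\lambda_\pm|\lesssim\lambda_\pm\big(\sqrt{\kappa\,\mathfrak a(t)}+\mathfrak a(t)\big)
\end{equation}
for some $\mathfrak a\in L^1_{\rm loc}$. Let $0\le n\le N$, $\ell_0+3n\le l\le\ell$, and $\sV_\pm g_\pm+K\chi g_\pm=S_\pm$. Then $\mathcal X=\sum_{\pm,|\alpha|\le n}\|\lambda_\pm^{(l-3|\alpha|)/2}\pa^\alpha g_\pm\|^2\approx\|g\|_{n,l}^2$ satisfies
\begin{equation}\label{tail}
\ddt\mathcal X+\delta_0[g]^2_{n,l}\lesssim\mathfrak a\mathcal X+\|S\|^2_{H^nH^{-1}_{l+3/2}} .
\end{equation}
The left side also controls $\sum_{|\alpha|\le n}\|\jp p^{l-3|\alpha|}|\nabla_p\pa^\alpha g|_p\|^2$.
\end{lemma}

\begin{proof}
Fix a species and $\alpha$. Put $l_\alpha=l-3|\alpha|$, $w=\lambda^{l_\alpha/2}$, $U=w\pa^\alpha g$ and $\zeta=\nabla_pw/w$. We test the differentiated equation with $wU$. As usual, this is justified by mollifying in $x$ and truncating in $p$. For any $G$,
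\begin{equation}\label{id}
\int Q(G,\pa^\alpha g)\,wU\,dp=-\int a\nabla U\cdot\nabla U+\int\Big(a\zeta\cdot\zeta+b\cdot\zeta-\frac12\nabla\cdot b\Big)U^2 .
\end{equation}
By \eqref{wt}, $\zeta=l_\alpha\lambda^{-1}(p+O(\epsilon\jp p))$. For $G=2\mu_T$ and $|p|\ge1$, Lemma \ref{LQ} therefore bounds the last bracket from above by
\[
\kappa\big[Cl_\alpha^2(\jp p^{-1}+\epsilon^2)-\delta_0l_\alpha+C\epsilon l_\alpha+C\big],
\]
with absolute constants $\delta_0$ and $C$. Choose $\ell_0$ large, then $R$ large and $\epsilon$ small in terms of $\ell$. The bracket is then at most $-\kappa$ for $|p|\ge R$. On $|p|\le R$ it is at most $K-\kappa$ for a suitable $K$.

Let $\mathcal N=\int(|\nabla U|_p^2+\kappa U^2)\,dp$, so that $\mathcal N\gtrsim|U|^2_{H^1_{-3/2}}$. For $G=F^s-2\mu_T$, the right side of \eqref{id} is $O(\epsilon\mathcal N)$ by \eqref{ab}. Indeed, the terms with $b_2$ and $|G|$ are bounded by
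\[
\|\jp p^3b_2\|_{L^6}\|\jp p^{-3/2}U\|_{L^{12/5}}^2+\|\jp p^3G\|_{L^2}\|\jp p^{-3/2}U\|_{L^4}^2\lesssim\epsilon\mathcal N .
\]
The vector field $\mathscr T_\pm$ is divergence-free. So transport contributes only $\frac{l_\alpha}2\iint\lambda^{-1}(\mathscr T_\pm\lambda)U^2$, which is at most a small multiple of $\int\mathcal N\,dx$ plus $C\mathfrak a\|U\|^2$.

It remains to bound the source and the commutators in $L^2H^{-1}_{l_\alpha+3/2}$. The commutators are $\pa^{\alpha'}\cF\cdot\nabla_p\pa^{\alpha-\alpha'}g$ and $Q(\pa^{\alpha'}F^s,\pa^{\alpha-\alpha'}g)$ with $\alpha'\ne0$. Since $N\ge3$, we have $H^{N-|\alpha'|}\cdot H^{|\alpha'|-1}\subset L^2(\mathbb T^3)$. By \eqref{Q1} they are bounded by $C\epsilon\|g\|_{H^{|\alpha|-1}H^1_{l_\alpha+3/2}}\lesssim\epsilon[g]_{n,l}$. Summing over $\alpha$ proves the lemma.
\end{proof}

\section{Global existence of the RVML system}

We fix $\ell_0\ge12$ large enough for Lemma \ref{Ltail}, and large compared with the growth exponent in Lemma \ref{Lsp}.

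\subsection{Local-in-time existence}

\begin{proposition}\label{Ploc}
There are $t_0,C_1>0$, independent of $c$, such that admissible data of sufficiently small size $\varepsilon$ generate a unique solution on $[0,t_0]$. It is nonnegative, and its size in the norm of the data is at most $C_1\varepsilon$.
\end{proposition}

\begin{proof}
Start from $(\mu_1,0,\bar B)$. Given the $i$-th iterate, solve the linear equation $\sV^i_\pm F^{i+1}_\pm=0$, whose coefficients are those of that iterate. Also solve the evolution equations for the fields with the current $j[F^i]$. The kinetic equation is a linear Fokker-Planck equation with $a\approx\sigma$, and it is solved by adding a vanishing viscosity. Testing with the negative part shows that $F^{i+1}\ge0$.

The function $F^{i+1}-\mu_1$ has the source $\pm E^i\cdot v\mu_1+Q((F^i-\mu_1)^s,\mu_1)$. By \eqref{Q1}, its norm in $H^NH^{-1}_{\ell+3/2}$ is bounded by the size of the $i$-th iterate. Apply Lemma \ref{Ltail} with $T=1$, $\lambda_\pm=\jp p^2$ and $\mathfrak a=1$, together with the energy identity for the fields. For small $t_0$, induction bounds the size of all iterates by $C_1\varepsilon$, and gives $\int_0^{t_0}[F^i-\mu_1]_{N,\ell}^2\lesssim\varepsilon^2$.

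The difference $F^{i+1}-F^i$ has the source
\[
\mp(\cF^i-\cF^{i-1})\cdot\nabla_pF^i_\pm+Q((F^i-F^{i-1})^s,F_\pm^i).
\]
Since $\|F^i\|_{L^2(0,t_0;H^2H^1_{\ell_0+3/2})}\lesssim\sqrt{t_0}+\varepsilon$, Lemma \ref{Ltail} with $(n,l)=(0,\ell_0)$ shows that the iteration contracts in $L^\infty_t(L^2L^2_{\ell_0}\times L^2)$. The same estimate gives uniqueness. The limit inherits the higher bounds, and the energy identity gives its continuity in time. Gauss's law follows from the continuity equation.
\end{proof}

\subsection{A priori estimates}
Write $\cD=\cD_{N,\ell}$. In this subsection we assume, for a small $\epsilon$, that
\begin{equation}\label{boot}
\sup_{[0,t_*]}\big(\|F-\mu_1\|_{N,\ell}+\|(E,B-\bar B)\|_{H^N}\big)\le\epsilon,\qquad\int_0^{t_*}\cD\,dt\le\epsilon^2 .
\end{equation}
By \eqref{mum}, the first bound ensures that $T$ is well defined and that $|T-1|\lesssim\epsilon$. The sum and the difference of the two equations \eqref{feq} are
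\begin{align}
(\pa_t+v\cdot\nabla_x)f^s+\cF\cdot\nabla_pf^d&=Q(F^s,f^s)+2Q(f^s,\mu_T)-2\dot T\pa_T\mu_T,\label{sum}\\
(\pa_t+v\cdot\nabla_x)f^d+\cF\cdot\nabla_pf^s&=Q(F^s,f^d)-2E\cdot\nabla_p\mu_T .\label{dif}
\end{align}

\subsubsection{The temperature}

\begin{lemma}\label{LT}
We have $|\dot T|\lesssim\min\{\epsilon^2,\ \epsilon c^{-1}\cD_{0,\ell_0}^{1/2},\ \cD\}$. Moreover $\iint f^s=0$ and
\begin{equation}\label{cons}
\iint Hf^s=-\frac12\|E_L\|^2-\int A\cdot j-\|A\|^2,\qquad\iint pf^s=-\frac1c\int E\times B .
\end{equation}
\end{lemma}

\begin{proof}
The identities follow from the conservation laws and \eqref{temp}. Let $\Xi=\int v\otimes v\,f^d\,dp$. Multiplying \eqref{dif} by $v$ gives
\begin{equation}\label{cur}
\pa_tj=-\nabla_x\cdot\Xi+\omega_T^2E+\int f^s\,(\cF\cdot\nabla_p)v\,dp+\int vQ(F^s,f^d)\,dp,
\end{equation}
where $\omega_T^2=\frac23\int(\nabla_p\cdot v)\mu_T\,dp=2+O(c^{-2})$. By \eqref{Q1},
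\[
\|\pa_tj-2E\|_{H^{-1}}\lesssim\|f\|_{L^2L^2_{10}}+c^{-2}\|E\|_{H^{-1}}\lesssim\min\{\epsilon,\cD_{0,\ell_0}^{1/2}\}.
\]
By \eqref{pot}, $\dot{\mathcal W}=-\int A\cdot(\pa_tj-2E)$. Finally, $\|A\|_{H^1}\lesssim\min\{\epsilon/c,\sqrt\cD\}$.
\end{proof}

\subsubsection{Construction of the weight}
A weight $\jp p^l$ produces the term $E\cdot p\,\jp p^{-2}$ in the energy estimate, and the friction $\kappa$ does not dominate it. We shall write $v\cdot E$ as a derivative along free transport, up to acceptable errors. This is done separately for the three parts $E_T$, $\bar E$ and $-\nabla_x\phi$ of the field. Put $\gamma_*=\min\{c,\gamma\}$, and note that
\begin{equation}\label{gst}
\gamma_*\le1+\min\{c,|p|/c\}\lesssim\jp p^{1/2}.
\end{equation}

\begin{lemma}\label{Lpsi}
Let $c<\infty$. There are real functions $\psi_T$ and $R_T$ of $(t,x,p)$, of mean zero in $x$, such that $(\pa_t+v\cdot\nabla_x)\psi_T=v\cdot E_T-R_T$ and
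\[
|\hat\psi_T|\lesssim\frac{|p|}{c|k|}|\hat W|,\qquad|\nabla_p\hat\psi_T|\lesssim\min\Big\{\frac{\gamma_*}c,\frac\gamma{c|k|}\Big\}|\hat W|,\qquad|\hat R_T|\le\gamma_*\big(|\hat A|+|\hat j|\big).
\]
\end{lemma}

\begin{proof}
For $k\ne0$ let $v_\perp$ be the component of $v$ orthogonal to $k$, and put
\[
\mathsf D=1+c^2|k|^2-(k\cdot v)^2=1+|k|^2\big(c^2\gamma^{-2}+|v_\perp|^2\big).
\]
The added $1$ regularizes $\mathsf D$ near the light cone. Define
\[
\hat\psi_T=\frac{v_\perp}{\mathsf D}\cdot\big(i(k\cdot v)\hat E_T-(1+c^2|k|^2)\hat A\big),\qquad\hat R_T=\frac{i(k\cdot v)}{\mathsf D}\,v_\perp\cdot(\hat A+\hat j).
\]
The identity follows from \eqref{pot}. We have
\[
|k||v_\perp|\le\mathsf D^{1/2},\qquad\mathsf D^{-1/2}\le\min\Big\{\frac{\gamma_*}c,\frac\gamma{c|k|}\Big\},
\]
which gives the bound on $\hat R_T$. The bracket in $\hat\psi_T$ is $O(c|k||\hat W|)$. Hence
\[
|\hat\psi_T|\lesssim\min\Big\{\frac\gamma{|k|},\frac{|v|\gamma^2}{c|k|}\Big\}|\hat W| .
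\]
Use the first bound for $|p|\ge c$ and the second for $|p|\le c$.

Finally, $\nabla_pv=\gamma^{-1}(I-v\otimes v/c^2)$, so that
\[
|\nabla_p(k\cdot v)|^2\le\gamma^{-2}\big(|k|^2-(k\cdot v)^2/c^2\big)\le\mathsf D/(c\gamma)^2 .
\]
It follows that $|\nabla_p\mathsf D|\le2|k|\mathsf D^{1/2}/\gamma$ and $|\nabla_p(v_\perp/\mathsf D)|\lesssim1/(\gamma\mathsf D)$. Since $c|k|/\gamma\le\mathsf D^{1/2}$, we conclude that $|\nabla_p\hat\psi_T|\lesssim\mathsf D^{-1/2}|\hat W|$.
\end{proof}

\begin{lemma}\label{LY}
There is $Y(t)\in\R^3$ with $|Y|\lesssim\min\{\epsilon,\sqrt\cD\}$ and $|\dot Y-\bar E|\lesssim\cD+c^{-1}\sqrt\cD$.
\end{lemma}

\begin{proof}
Test \eqref{dif} with the vector function $\varphi=\varphi_T$ of Lemma \ref{Lsp}. By \eqref{mum}, \eqref{Q2} and \eqref{spz},
\[
2\iint\varphi\,Q(\mu_T,f^d)=-\int j\,dx+O(c^{-2}\sqrt\cD),\qquad2\int\mu_T(\bar E\cdot\nabla)\varphi=\mathfrak s(T)\bar E+O(c^{-2}\sqrt\cD).
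\]
The terms containing $\dot T$, $Q(f^s,f^d)$ or $E_Lf^s$ are $O(\cD)$, and the magnetic term is $O(c^{-1}\sqrt\cD)$. Since $-\int j\,dx=\ddt\bar E$, we obtain
\[
\ddt\Big(\iint\varphi f^d-\bar E\Big)=\mathfrak s(T)\bar E+\iint f^s(E_T\cdot\nabla_p)\varphi+O(\cD+c^{-1}\sqrt\cD).
\]
Now write $E_T=-\pa_tA$. Equation \eqref{sum} contains no term in which the field acts on $\mu_T$. Together with \eqref{Q1} it therefore gives
\[
\Big|\iint\pa_tf^s\,(A\cdot\nabla_p)\varphi\Big|\lesssim\|A\|\sqrt\cD\lesssim\cD .
\]
So we may take $Y=\mathfrak s(T)^{-1}\big(\iint\varphi f^d-\bar E+\iint f^s(A\cdot\nabla_p)\varphi\big)$.
\end{proof}

\begin{proposition}\label{Pw}
Let $\psi=\psi_T-\phi+v\cdot Y$, with $\psi_T=0$ if $c=\infty$. The weights $\lambda_\pm=\jp p^2\mp2\gamma\psi$ satisfy \eqref{wt} with $\mathfrak a=\cD$.
\end{proposition}

\begin{proof}
We have $\sum_k|\hat W|\lesssim\|W\|_{H^2}\lesssim\min\{\epsilon,c\sqrt\cD\}$. The two preceding lemmas give
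\[
|\psi|\lesssim\jp p\min\{\epsilon,\sqrt\cD\},\qquad|\nabla_p\psi|\lesssim\min\{\epsilon,\gamma_*\sqrt\cD\}.
\]
Since $|\nabla_p\gamma|\jp p=|v|\jp p/c^2\le\gamma$, we get $|\nabla_p(\gamma\psi)|\lesssim\gamma\min\{\epsilon,\gamma_*\sqrt\cD\}$. This proves the first two conditions in \eqref{wt}.

Next, $\pa_t\phi=\Delta^{-1}\nabla_x\cdot j$ and $|v|/c\le1$, so
\[
|(\pa_t+v\cdot\nabla_x)\psi-v\cdot E|\le|R_T|+|\pa_t\phi|+|v||\dot Y-\bar E|\lesssim\gamma_*\sqrt\cD+|v|\cD .
\]
Moreover
\[
\mathscr T_\pm\lambda_\pm=\pm2\gamma\big(v\cdot E-(\pa_t+v\cdot\nabla_x)\psi\big)-2\cF\cdot\nabla_p(\gamma\psi),
\]
and $|\cF|\lesssim1$. By \eqref{gst}, $|\mathscr T_\pm\lambda_\pm|\lesssim\gamma\jp p^{1/2}\sqrt\cD+|p|\cD$. To conclude, note that $\gamma\jp p^{-3/2}\approx\sqrt\kappa$.
\end{proof}

\subsubsection{Microscopic, macroscopic and electromagnetic dissipation}
We state the main estimate for a linear system, so that it can be used again in Section \ref{S4}. Consider
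\begin{equation}\label{lin}
\sV_\pm u_\pm=\pm T^{-1}e\cdot v\mu_T+Q(u^s,\mu_T)+S_\pm,\qquad\nabla_x\cdot e=\rho[u],\qquad\pa_te_L=-\QQ j[u]+J,
\end{equation}
where $e_L=\QQ e$, in one of the following two cases:
\begin{itemize}
\item[(a)] $(u,e)=(f,E)$ and $J=0$; we then put $w=W$;
\item[(b)] $e=e_L$; we then put $w=0$.
\end{itemize}
With $\bar e$ the mean of $e$, let
\[
\Lambda=\Big|\iint u^s\Big|+\Big|\iint Hu^s\Big|+\Big|\iint pu^s+c^{-1}\bar e\times\bar B\Big| .
\]

\begin{proposition}\label{Plin}
Let $0\le n\le N$, $\ell_0+3n\le l\le\ell$ and $0\le t_1\le t_2\le t_*$. Then
\begin{multline*}
\sup_{[t_1,t_2]}\big(\|u\|_{n,l}^2+\|(e_L,w)\|_{H^n}^2\big)+\int_{t_1}^{t_2}\big([u]_{n,l}^2+\|e_L\|_{H^n}^2+c^{-2}\|w\|_{H^{n-1}}^2\big)dt\\
\lesssim\big(\|u\|_{n,l}^2+\|(e_L,w)\|_{H^n}^2\big)(t_1)+\int_{t_1}^{t_2}\big(\|S\|^2_{H^nH^{-1}_{l+3/2}}+\|J\|_{H^n}^2+\Lambda^2\big)dt .
\end{multline*}
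\end{proposition}

\begin{proof}
\underline{\it Step 1. Splitting.} Let $\Omega=c^{-1}(v\times\bar B)\cdot\nabla_p$ and $(\mathscr Ku)_\pm=K\chi u_\pm+Q(u^s,\mu_T)$. We write $u=g+mh$, where $h(t_1)=0$ and
\begin{equation}\label{heq}
(\pa_t+v\cdot\nabla_x\pm\Omega)h_\pm+(Lh)_\pm=\pm e\cdot v\,m+m^{-1}(\mathscr Kg)_\pm .
\end{equation}
To construct $h$, substitute $g=u-mh$. Then \eqref{heq} becomes a pair of scalar linear Fokker-Planck equations with a known source. Their momentum part $-2m^{-1}Q(\mu_T,m\,\cdot)+K\chi$ is symmetric and nonnegative, and their coefficients do not depend on $x$. They are solvable by the usual variational method, because Lemma \ref{LQ} gives
\begin{equation}\label{Kb}
|m^{-1}\mathscr Ku|_{H^{-1}_7}\lesssim|u|_{L^2_{10}} .
\end{equation}
Subtracting \eqref{heq} from \eqref{lin}, we find
\begin{equation}\label{geq}
\sV_\pm g_\pm+K\chi g_\pm=S_\pm-\dot T(\pa_Tm)h_\pm\mp\big(E+c^{-1}v\times(B-\bar B)\big)\cdot\nabla_p(mh_\pm)+Q(f^s,mh_\pm).
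\end{equation}
Put
\begin{align*}
\mathcal Y&=\|h\|^2_{H^nL^2}+\|(e_L,w)\|^2_{H^n},\\
\mathcal G&=\|h\|^2_{H^nH^1_{-7}}+\|e_L\|_{H^n}^2+c^{-2}\|w\|^2_{H^{n-1}},\\
\mathcal R&=[g]_{n,l}^2+\|S\|^2_{H^nH^{-1}_{l+3/2}}+\|J\|^2_{H^n}+\Lambda^2 .
\end{align*}
Since $m$ decays exponentially, the last three terms in \eqref{geq} are $O(\epsilon\sqrt{\mathcal G})$ in $H^nH^{-1}_{l+3/2}$. Let $\mathcal X\approx\|g\|_{n,l}^2$ be formed with the weights of Proposition \ref{Pw}. Lemma \ref{Ltail} gives
\begin{equation}\label{s1}
\ddt\mathcal X+\delta_0[g]_{n,l}^2\lesssim\cD\mathcal X+\epsilon^2\mathcal G+\|S\|^2_{H^nH^{-1}_{l+3/2}} .
\end{equation}

\underline{\it Step 2. Microscopic dissipation.} Take the $H^n$ inner product of \eqref{heq} with $h$, and add the energy identity for the fields. The terms containing $j[mh]$ cancel. By Lemma \ref{Lco} and \eqref{Kb},
\[
\frac12\ddt\mathcal Y+\delta_0\|(I-P)h\|^2_{H^nH^1_{-7}}\le C\sqrt{\mathcal G\mathcal R}-\jp{\PP e,j[g]}_{H^n}.
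\]
The last term occurs only in case (a) with $c<\infty$. Let $\mathcal I_0=\jp{\psi_T,g^d}_{H^nL^2}$. By Lemma \ref{Lpsi},
\[
\jp{E_T,j[g]}_{H^n}=\ddt\mathcal I_0-\jp{\psi_T,(\pa_t+v\cdot\nabla_x)g^d}_{H^nL^2}+\jp{R_T,g^d}_{H^nL^2}.
\]
The same lemma shows that $\psi_T$ gains a derivative and a factor $1/c$:
\[
\|\psi_T\|_{H^nH^1_{-3}}\lesssim c^{-1}\|W\|_{H^{n-1}}\le\sqrt{\mathcal G},\qquad\|R_T\|_{H^nL^2_{-3}}\lesssim\sqrt{\mathcal G}+\sqrt{\mathcal R}.
\]
By \eqref{geq} and \eqref{Q1}, $\|(\pa_t+v\cdot\nabla_x)g\|_{H^nH^{-1}_3}\lesssim\sqrt{\mathcal R}+\epsilon\sqrt{\mathcal G}$. Hence in both cases, with $\mathcal I_0=0$ when $w=0$,
\begin{equation}\label{s2}
\ddt\Big(\frac12\mathcal Y+\mathcal I_0\Big)+\delta_0\|(I-P)h\|^2_{H^nH^1_{-7}}\lesssim\sqrt{\mathcal G\mathcal R}+\mathcal R+\epsilon\mathcal G,\qquad|\mathcal I_0|\lesssim\sqrt{\mathcal X\mathcal Y}.
\end{equation}

\underline{\it Step 3. Macroscopic dissipation.} Fix a mode $k$. Since $\gamma=1+H/c^2$, we may write
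\[
(P\hat h)^s=(\mathbf a\gamma+\mathbf b\cdot p+\mathbf cH)m,\qquad(P\hat h)^d=\mathbf d\,m .
\]
Put $\mathbf r=|(I-P)\hat h|_{H^1_{-7}}+|\hat g|_{L^2_{10}}+\epsilon|\hat h|_{H^1_{-7}}$. The last term accounts for time derivatives of coefficients that depend on $T$. The field $e$ does not appear in the equation for $h^s$, and $\Omega m=0$. So for a smooth test function $\varphi(p)$ of polynomial growth,
\[
\ddt\int\hat h^s\varphi m+i\int\big(\mathbf a\,k\cdot p+(k\cdot v)(\mathbf b\cdot p)+\mathbf c\,(k\cdot v)H\big)\varphi m^2=O(\jp k\mathbf r).
\]

Let $k\ne0$. The choices $\varphi=1,H,p$ give, by parity,
\begin{equation}\label{mac0}
|\pa_t\mathbf a|+|\pa_t\mathbf c|\lesssim|k|(|\mathbf b|+\mathbf r),\qquad\pa_t\mathbf b+i\theta_0k\,\mathbf a=O\big(|k|(|\mathbf c|+\mathbf r)\big),
\end{equation}
with $\theta_0=1$. Next choose $\varphi=p_ip_j-\frac13|p|^2\delta_{ij}$ and $\varphi=p_i(H-H_0)$, where $\int|p|^2(H-H_0)m^2=0$. The corresponding moments $\mathbf m_{ij}$ and $\mathbf m_i$ do not involve $P\hat h$, so they are $O(\mathbf r)$. They satisfy
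\[
\pa_t\mathbf m_{ij}+i\theta_1\big(k_i\mathbf b_j+k_j\mathbf b_i-\tfrac23\delta_{ij}\,k\cdot\mathbf b\big)=O(|k|\mathbf r),\qquad\pa_t\mathbf m_i+i\theta_2k_i\mathbf c=O(|k|\mathbf r).
\]
Here $\theta_1=\frac1{15}\int|p|^4\gamma^{-1}m^2$ and $\theta_2=\frac13\int|p|^2\gamma^{-1}H(H-H_0)m^2$. The latter is positive, being a covariance of two increasing functions of $H$, namely $H$ and $H/\gamma$. Thus $\theta_1,\theta_2\approx1$. Define
\[
I_1=|k|^{-2}\operatorname{Re}\Big(\sum_{i,j}\mathbf m_{ij}\overline{ik_i\mathbf b_j}+\sum_i\mathbf m_i\overline{ik_i\mathbf c}\Big),\qquad I_2=|k|^{-2}\operatorname{Re}\big(\mathbf b\cdot\overline{ik\mathbf a}\big).
\]
Using \eqref{mac0}, we find
\begin{equation}\label{mac1}
\begin{aligned}
\ddt I_1+\delta_0(|\mathbf b|^2+|\mathbf c|^2)&\lesssim\mathbf r(|\mathbf a|+|\mathbf b|+|\mathbf c|+\mathbf r),\\
\ddt I_2+\delta_0|\mathbf a|^2&\lesssim|\mathbf b|^2+|\mathbf c|^2+\mathbf r^2 .
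\end{aligned}
\end{equation}
For $k=0$, the definition of $\Lambda$ gives directly
\begin{equation}\label{mac2}
|\mathbf a|+|\mathbf c|+|\theta_3\mathbf b+c^{-1}\hat e\times\bar B|\lesssim\mathbf r+\Lambda,\qquad\theta_3=\tfrac13\textstyle\int|p|^2m^2 .
\end{equation}

\underline{\it Step 4. Electromagnetic dissipation.} Let $\mathbf j=\int\hat h^dpm$. Both $\mathbf j$ and $\widehat{j[u]}$ are $O(\mathbf r)$. Since $\int v_ip_jm^2=\delta_{ij}$, the equation for $h^d$ and Gauss's law give
\begin{equation}\label{jeq}
\pa_t\mathbf j=2\hat e-ik\mathbf d+c^{-1}\mathbf b\times\bar B+O(\jp k\mathbf r),\qquad\mathbf d=iTk\cdot\hat e+O(\mathbf r).
\end{equation}
Pair the first equation with $\hat e_L$. With $I_3=-\operatorname{Re}(\mathbf j\cdot\overline{\hat e_L})$, we get for $k\ne0$
\begin{equation}\label{mac3}
\ddt I_3+\delta_0\big(\jp k^2|\hat e_L|^2+|\mathbf d|^2\big)\lesssim|\mathbf b|^2+\mathbf r^2+|\hat J|^2 .
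\end{equation}
For $k=0$ the magnetic term has a favorable sign. Indeed, by \eqref{mac2},
\[
(\mathbf b\times\bar B)\cdot\hat e=(c\theta_3)^{-1}|\hat e\times\bar B|^2+O((\mathbf r+\Lambda)|\hat e|).
\]
So for $k=0$, \eqref{mac3} holds with $\Lambda^2$ in place of $|\mathbf b|^2$, and \eqref{mac2} then controls $\mathbf b$.

In case (a) with $c<\infty$ and $k\ne0$, put $I_4=-(c|k|)^{-2}\operatorname{Re}\big((\mathbf j+\hat A)\cdot\overline{\hat E_T}\big)$. By \eqref{pot} and \eqref{jeq},
\[
\ddt\operatorname{Re}\big((\mathbf j+\hat A)\cdot\overline{\hat E_T}\big)=|\hat W|^2+O\big(c|k|(\mathbf r+|\mathbf b|)|\hat W|+\mathbf r^2\big),
\]
and therefore
\begin{equation}\label{mac4}
\ddt I_4+\frac{\delta_0}{c^2|k|^2}|\hat W|^2\lesssim|\mathbf b|^2+\mathbf r^2 .
\end{equation}
Add $I_1$ and a small multiple of $I_2+I_3+I_4$, multiply by $\jp k^{2n}$, and sum over $k$. For $k=0$ only $I_3$ is present. From \eqref{mac1}--\eqref{mac4} we obtain a functional $\mathcal I$ with $|\mathcal I|\lesssim\mathcal Y$ and
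\begin{equation}\label{s3}
\ddt\mathcal I+\delta_0\mathcal G\lesssim\|(I-P)h\|^2_{H^nH^1_{-7}}+\mathcal R+\epsilon^2\mathcal G .
\end{equation}

\underline{\it Step 5. Conclusion.} Add \eqref{s2}, a small multiple of \eqref{s3}, and a large multiple of \eqref{s1}. Then take $\epsilon$ small. We obtain a functional $\mathcal Z\approx\mathcal X+\mathcal Y$ with
\[
\ddt\mathcal Z+\delta_0\big(\mathcal G+[g]^2_{n,l}\big)\lesssim\cD\mathcal Z+\|S\|^2_{H^nH^{-1}_{l+3/2}}+\|J\|^2_{H^n}+\Lambda^2 .
\]
Apply Gronwall's lemma, using $\int\cD\le\epsilon^2$. The result follows because $u=g+mh$ and $h(t_1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume \eqref{boot}, and apply Proposition \ref{Plin} in case (a), with $S=-\dot T\pa_T\mu_T$. We have
\[
c^{-1}\Big|\int E\times(B-\bar B)\Big|\le c^{-1}\|E\|_{H^1}\|W\|_{H^{-1}} .
\]
So by Lemma \ref{LT}, both $S$ and $\Lambda$ are $O(\epsilon\cD_{0,\ell_0}^{1/2})$ and can be absorbed. For $0\le n\le N$ and $\ell_0+3n\le l\le\ell$ we get
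\begin{equation}\label{mono}
\cE_{n,l}(t_2)+\int_{t_1}^{t_2}\cD_{n,l}\,dt\le C\cE_{n,l}(t_1),\qquad0\le t_1\le t_2\le t_* ,
\end{equation}
with $C$ independent of $\epsilon$. By \eqref{temp}, $|T_*-1|\lesssim\varepsilon$ and $|T-T_*|\lesssim|\mathcal W|\lesssim\cE_{0,\ell_0}$. At $t=0$ we have $|\mathcal W|\lesssim\varepsilon^2$, so $\cE_{N,\ell}(0)\lesssim\varepsilon^2$. Hence \eqref{boot} holds with $C\varepsilon$ in place of $\epsilon$. For $\varepsilon_0\ll\epsilon$, Proposition \ref{Ploc} and a continuity argument give global existence and \eqref{glob}.

For $c<\infty$ we have $\cE_{n-1,l-2}\lesssim c^2\cD_{n,l}$. Using \eqref{mono} twice,
\begin{equation}\label{iter}
t\,\cE_{n-1,l-2}(t)\lesssim\int_{t/2}^t\cE_{n-1,l-2}\lesssim c^2\int_{t/2}^t\cD_{n,l}\lesssim c^2\cE_{n,l}(t/2).
\end{equation}
Iteration gives \eqref{decay}.
\end{proof}

\section{Classical limit of the RVML system}\label{S4}

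We drop the superscript $c$ from the RVML solution. We write $\sff=F^\infty-M_{\Theta_0}$, $\mathsf E=E^\infty$ and $\varsigma=\eta_n+c^{-1}$. All time integrals are over $[0,\infty)$.

\subsection{Estimates of the limit solution}

\begin{lemma}\label{Llim}
We have
\begin{gather}
\int(1+t)^2\big(\|\sff\|^2_{H^3H^1_{\ell-17}}+\|\mathsf E\|^2_{H^3}\big)dt\lesssim\varepsilon_0^2,\label{l1}\\
\|\nabla_p\sff\|_{L^\infty_tH^2L^2_{\ell-19}}+\|\nabla_p\sff\|_{L^2_tH^2H^1_{\ell-21}}+\|\pa_t\nabla_p\sff\|_{L^2_tH^2H^{-1}_{\ell-21}}\lesssim1 .\label{l2}
\end{gather}
\end{lemma}

\begin{proof}
For $c=\infty$ we have $T\equiv\Theta_0$ and $\cE_{3,l-2}\lesssim\cD_{3,l}$. The argument in \eqref{iter} gives $\cE_{3,\ell-6}(t)\lesssim\varepsilon_0^2(1+t)^{-3}$. By \eqref{mono} the same bound holds for $\int_t^\infty\cD_{3,\ell-6}$, which proves \eqref{l1}.

The operator $Q^\infty$ commutes with translations in $p$. So, with $M=M_{\Theta_0}$,
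\[
\sV_\pm\pa_{p_i}\sff_\pm=-\pa_{x_i}\sff_\pm\mp\mathsf E\cdot\nabla_p\pa_{p_i}M+\pa_{p_i}Q^\infty(\sff^s,M)+2Q^\infty(\pa_{p_i}M,\sff_\pm)+Q^\infty(\pa_{p_i}\sff^s,\sff_\pm).
\]
Add $K\chi\pa_{p_i}\sff$ to both sides, and apply Lemma \ref{Ltail} with $(n,l)=(2,\ell-13)$ and the weights of Proposition \ref{Pw}. By \eqref{Q1} and \eqref{glob}, the last source term has $L^2_tH^2H^{-1}_{l+3/2}$ norm at most $C\varepsilon_0\sup_t\|\nabla_p\sff\|_{2,l}$, and it is absorbed. The other terms have norm $O(\varepsilon_0)$. Carrying out this computation with difference quotients in $p$ justifies it. This gives the first two bounds in \eqref{l2}, and the equation gives the third.
\end{proof}

\subsection{The particles and the longitudinal field}
We need a drift $\beta(t)$, which compensates the momentum of the waves, and an approximate time primitive $A_2$ of $A$:
\[
\beta=-\frac1{2cT}\int E_T\times(B-\bar B),\qquad A_2=-c^{-2}\Delta^{-1}E_T .
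\]
By \eqref{mx} and \eqref{pot},
\[
\ddt\int E_T\times(B-\bar B)=-\int\PP j\times(B-\bar B),\qquad\pa_tA_2=A+c^{-2}\Delta^{-1}\PP j .
\]
Together with \eqref{glob} and Lemma \ref{LT}, this gives
\begin{equation}\label{sizes}
\begin{gathered}
\|A\|_{L^2_tH^3}+\|\beta\|_{L^2_t}+c^{-1}\|W\|_{L^2_tH^2}\lesssim1,\\
\|A\|_{L^\infty_tH^3}+\|\beta\|_{L^\infty_t}+\|(\dot T,\dot\beta)\|_{L^2_t}+\|A_2\|_{(L^2_t\cap L^\infty_t)H^4}+\|\pa_tA_2-A\|_{L^2_tH^3}\lesssim c^{-1}.
\end{gathered}
\end{equation}
By \eqref{temp} and \eqref{mum} we have $|T(0)-\Theta_0|\lesssim\varsigma$. Hence
\begin{equation}\label{Tt}
|T(t)-\Theta_0|\lesssim\varsigma(1+\sqrt t).
\end{equation}

For a vector field $X(t,x)$ put
\[
\mathscr RX=v\cdot\nabla_x(X\cdot\nabla_p\mu_T)-2Q^\infty(M_T,X\cdot\nabla_pM_T).
\]
With $G_\pm=\sff_\pm+\beta\cdot p\,\mu_T$, define
\begin{equation}\label{app}
F^{\rm a}_\pm=\mu_T+G_\pm\pm A\cdot\nabla_p(\mu_T+G_\pm)+\tfrac12(A\cdot\nabla_p)^2\mu_T\mp\mathscr RA_2 .
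\end{equation}
Let $u=F-F^{\rm a}$ and $e=E_L-\mathsf E$.

\begin{proposition}\label{Pdiff}
We have
\[
\sup_t\big(\|u\|_{n,\ell'}^2+\|e\|_{H^n}^2\big)+\int\big([u]^2_{n,\ell'}+\|e\|^2_{H^n}\big)dt\lesssim\varsigma^2 .
\]
\end{proposition}

\begin{proof}
From \eqref{app},
\begin{equation}\label{sd}
\begin{aligned}
f^s&=u^s+\sff^s+2\beta\cdot p\,\mu_T+\big\{A\cdot\nabla_p\sff^d+(A\cdot\nabla_p)^2\mu_T\big\},\\
f^d&=u^d+\sff^d+2A\cdot\nabla_p\mu_T+\big\{A\cdot\nabla_pG^s-2\mathscr RA_2\big\}.
\end{aligned}
\end{equation}
By \eqref{l2} and \eqref{sizes}, the terms in braces are $O(1/c)$ in $(L^2_t\cap L^\infty_t)H^2L^2_{10}$.

\underline{\it Step 1. The kinetic equation.} Write $X\equiv X'$ if $\|X-X'\|_{L^2_tH^2H^{-1}_{\ell'+3/2}}\lesssim\varsigma$. By \eqref{Q1}, \eqref{sizes} and \eqref{sd},
\begin{align*}
\sV_\pm\mu_T&\equiv\pm E\cdot\nabla_p\mu_T-Q(u^s+\sff^s+2\beta\cdot p\,\mu_T,\mu_T),\\
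\sV_\pm(\beta\cdot p\,\mu_T)&\equiv\pm E_T\cdot\nabla_p(\beta\cdot p\,\mu_T)-2Q(\mu_T,\beta\cdot p\,\mu_T).
\end{align*}
In the second line, each discarded term contains $\dot\beta$, or $\beta$ times one of $\dot T$, $E_L$, $B/c$ and $f^s$. The VPL equation gives
\[
\sV_\pm\sff_\pm\equiv\pm(E-\mathsf E)\cdot\nabla_p\sff_\pm\mp\mathsf E\cdot\nabla_p\mu_T+Q(\sff^s,\mu_T)-Q(u^s,\sff_\pm).
\]
Here the errors come from $v-p$, from the magnetic force, from $Q-Q^\infty$, from $f^s-u^s-\sff^s$, and from $\mu_T-M_{\Theta_0}$. By \eqref{mum}, \eqref{Q2} and \eqref{Tt}, each is bounded by $C\varsigma(1+\sqrt t)$ times a norm of $(\sff,\mathsf E)$ that appears in \eqref{l1}. Since $Q(\mu_T,p_i\mu_T)+Q(p_i\mu_T,\mu_T)=0$, the three relations add up to
\begin{equation}\label{r1}
\sV_\pm(\mu_T+G_\pm)\equiv\pm E_T\cdot\nabla_p(\mu_T+G_\pm)\pm e\cdot\nabla_p(\mu_T+\sff_\pm)-Q(u^s,\mu_T+\sff_\pm).
\end{equation}

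For the correctors we use $\pa_tA=-E_T$ and obtain
\begin{align}
\sV_\pm(\pm A\cdot\nabla_pG_\pm)&\equiv\mp E_T\cdot\nabla_pG_\pm,\label{r2}\\
\sV_\pm(\pm A\cdot\nabla_p\mu_T)&\equiv\mp E_T\cdot\nabla_p\mu_T+(E_T\cdot\nabla_p)(A\cdot\nabla_p)\mu_T\pm\mathscr RA,\label{r3}\\
\sV_\pm\big(\tfrac12(A\cdot\nabla_p)^2\mu_T\big)&\equiv-(E_T\cdot\nabla_p)(A\cdot\nabla_p)\mu_T,\label{r4}\\
\sV_\pm(\mp\mathscr RA_2)&\equiv\mp\mathscr RA.\label{r5}
\end{align}
The discarded terms are as follows.
\begin{itemize}
\item In \eqref{r2}, they are $A$ or $\nabla_xA$ times terms bounded in $L^2_t$ by \eqref{l1}, \eqref{l2} and \eqref{sizes}.
\item In \eqref{r3}, they are $A$ times one of $\dot T$, $E_L$, $f^s$, $B/c$ and $c^{-2}$.
\item In \eqref{r4}, they contain two factors among $A$ and $\nabla_xA$.
\item In \eqref{r5}, they contain $A_2$ with at most two derivatives, or $\pa_tA_2-A$ with at most one.
\end{itemize}
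All of them are negligible by \eqref{sizes}. Add \eqref{r1}--\eqref{r5} and use $\sV_\pm F_\pm=0$. We find that $u$ solves the first equation of \eqref{lin}, with
\[
S_\pm\equiv\mp e\cdot\nabla_p\sff_\pm+Q(u^s,\sff_\pm).
\]
By \eqref{Q1} and \eqref{l1},
\[
\|S\|_{L^2_tH^nH^{-1}_{\ell'+3/2}}\lesssim\varsigma+\varepsilon_0\sup_t\big(\|u\|_{n,\ell'}+\|e\|_{H^n}\big).
\]

\underline{\it Step 2. The field and the conserved moments.} Since $\nabla_x\cdot A_2=0$, we have $\int\mathscr RA_2\,dp=0$. Therefore $\nabla_x\cdot e=\rho[u]$ and $\iint u^s=0$. The current $2\int v\,A\cdot\nabla_p\mu_T\,dp=-\omega_T^2A$ is annihilated by $\QQ$. So \eqref{sd} gives the last equation of \eqref{lin}, with $\|J\|_{L^2_tH^n}\lesssim1/c$.

By \eqref{cons} and the choice of $\beta$, we have $\iint pf^s=2T\beta-c^{-1}\int E_L\times B$. Also $\iint p\,\sff^s=0$ and $\int p\otimes p\,\mu_T=(T+O(c^{-2}))I$. Hence the momentum term of $\Lambda$ is $O(1/c)$ in $L^2_t$. For the energy term, \eqref{cons} for both solutions shows that
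\[
\iint Hu^s=\tfrac12\big(\|\mathsf E\|^2-\|E_L\|^2\big)
\]
up to an error $O(1/c)$ in $L^2_t$. Thus $\|\Lambda\|_{L^2_t}\lesssim c^{-1}+\varepsilon_0\|e\|_{L^2_tL^2}$.

Finally, $\|u(0)\|_{n,\ell'}+\|e(0)\|_{H^n}\lesssim\varsigma$. Apply Proposition \ref{Plin} in case (b) on finite intervals, and absorb the terms with the factor $\varepsilon_0$.
\end{proof}

\subsection{The transverse field}
Let $\Gamma^c(\tau)=\int_0^\tau\nu(T(c^2\tau'))\,d\tau'$.

\begin{proposition}\label{Pwave}
For all $t\ge0$, $\ \|\cU(t)-e^{-it\sqrt{2-c^2\Delta}}e^{\Gamma^c(t/c^2)\Delta^{-1}}\cU_0\|_{H^n}\lesssim\varsigma$.
\end{proposition}

\begin{proof}
Let $Z$ denote any field of the form $Z_1+Z_2$ with $\|Z_1\|_{L^1_tH^n}\lesssim1$ and $\|Z_2\|_{L^2_tH^n}\lesssim\varsigma$. By \eqref{sd} and Proposition \ref{Pdiff},
\begin{equation}\label{sd2}
\|f^s-\sff^s-2\beta\cdot p\,\mu_T\|_{L^2_tH^nL^2_{10}}+\|f^d-\sff^d-2A\cdot\nabla_p\mu_T\|_{L^2_tH^nL^2_{10}}\lesssim\varsigma .
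\end{equation}
By \eqref{l1}, $\sff\in L^1_tH^3L^2_{10}$. Insert these facts in \eqref{cur}. The term $\int(\beta\cdot p)\mu_T(E\cdot\nabla_p)v\,dp$ vanishes by parity. The terms $c^{-1}\beta\times B$, $c^{-2}E_T$ and $\int vQ(f^s,A\cdot\nabla_p\mu_T)$ are of type $Z_2$. The only remaining contribution of the collisions is $4\int vQ(\mu_T,A\cdot\nabla_p\mu_T)\,dp$. By \eqref{mum} and \eqref{Q2}, up to $O(c^{-2}|A|)$ it equals
\[
4\int p\,Q^\infty(M_T,A\cdot\nabla_pM_T)\,dp=\frac{4A}{3T}\iint\frac{2M_T(p)M_T(q)}{|p-q|}\,dp\,dq=\frac{8A}{3T\sqrt{\pi T}}=2\nu(T)A .
\]
Thus $j_1=\PP j+2A$ satisfies
\begin{equation}\label{j1}
\pa_tj_1=-\PP\nabla_x\cdot\Xi+2\nu(T)A+Z .
\end{equation}
Multiply \eqref{dif} by $v\otimes v$ and integrate. The term $E\cdot\nabla_p\mu_T$ drops out by parity, so $\|\pa_t\Xi\|_{L^2_tH^2}\lesssim1$.

For $k\ne0$ put $\omega=\sqrt{2+c^2|k|^2}$, $\theta=\nu(T)/\omega^2$, and
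\[
\tilde E=\hat E_T-\omega^{-2}\widehat{\PP\nabla_x\cdot\Xi},\qquad\tilde A=\hat A-\omega^{-2}\hat j_1 .
\]
By \eqref{pot} and \eqref{j1}, and since $|k|/\omega\le1/c$, these solve a damped oscillator equation:
\[
\pa_t\tilde E=\omega^2\tilde A+\omega^{-1}\hat Z,\qquad\pa_t\tilde A=-\tilde E-2\theta\tilde A+\omega^{-2}\hat Z .
\]
Hence $V=\tilde E+(i\omega+\theta)\tilde A$ satisfies
\[
\pa_tV=-(i\omega+\theta)V+(\dot\theta-\theta^2)\tilde A+\omega^{-1}\hat Z .
\]
By \eqref{sizes}, the term with $\tilde A$ can be included in $\omega^{-1}\hat Z$. So can the error $O(\omega^{-4}|V|)$ made by replacing $\theta$ with $\nu(T)/(c|k|)^2$. The function $t\mapsto e^{-\delta_0t/(c|k|)^2}$ has $L^2_t$ norm $O(\omega)$. Duhamel's formula therefore gives
\[
\big|V(t)-e^{-i\omega t-\Gamma^c(t/c^2)/|k|^2}V(0)\big|\lesssim c^{-1}\|\hat Z_1\|_{L^1_t}+\|\hat Z_2\|_{L^2_t}.
\]
Finally, $|V-\hat\cU|\lesssim c^{-1}(|\hat\Xi|+|\hat j|+|\hat A|)$. Multiply by $\jp k^n$, take the $\ell^2$ norm in $k$, and use Minkowski's inequality.
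\end{proof}

\subsection{The heating law}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\vartheta(y)=\Theta_0+\frac16(\|\cU_0\|^2-\|e^{y\Delta^{-1}}\cU_0\|^2)$, so that $\Theta=\vartheta(\Gamma)$. By \eqref{temp} and \eqref{mum},
\[
3T(t)+\tfrac12\|\cU(t)\|^2=3\Theta_0+\tfrac12\|\cU_0\|^2+O(\varsigma).
\]
Proposition \ref{Pwave} then gives
\begin{equation}\label{Tth}
T(c^2\tau)=\vartheta(\Gamma^c(\tau))+O(\varsigma),\qquad\tau\ge0 .
\end{equation}
The function $I(y)=\int_0^ydy'/\nu(\vartheta(y'))$ is bi-Lipschitz. We have $I(\Gamma(\tau))=\tau$, and \eqref{Tth} gives $I(\Gamma^c(\tau))=\tau+O(\varsigma\tau)$. So $|\Gamma^c-\Gamma|\lesssim\varsigma\tau$. Both $\Gamma^c$ and $\Gamma$ are at least $\delta_0\tau$, and hence
\[
\big|e^{-\Gamma^c/|k|^2}-e^{-\Gamma/|k|^2}\big|\lesssim\varsigma\,\frac\tau{|k|^2}\,e^{-\delta_0\tau/|k|^2}\lesssim\varsigma
\]
uniformly in $\tau$ and $k$. With Proposition \ref{Pwave} this proves \eqref{lim2}. With \eqref{Tth} it proves $|T(t)-\Theta(t/c^2)|\lesssim\varsigma$.

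By \eqref{l2} and \eqref{sizes}, $\|F^{\rm a}-\mu_T-\sff\|_{n,\ell'}\lesssim1/c$. Now \eqref{lim1} follows from Proposition \ref{Pdiff} and \eqref{mum}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We have $\|M_\Theta-M_{\Theta_0}\|_{0,\ell'}\approx\Theta-\Theta_0$. By \eqref{ode}, $\Theta(\tau)-\Theta_0\lesssim\|\cU_0\|^2\min\{1,\tau\}$, and $\Theta(\tau)-\Theta_0\to\frac16\|\cU_0\|^2$ as $\tau\to\infty$. So \eqref{up} and \eqref{low} follow from \eqref{lim1}.

For \eqref{sharp}, fix $k$ with $\hat\cU_0(k)\ne0$. By \eqref{lim2},
\[
2ic|k|\hat A(t,k)=e^{-\Gamma(t/c^2)/|k|^2}\Big(e^{-i\omega t}\hat\cU_0(k)-e^{i\omega t}\overline{\hat\cU_0(-k)}\Big)+O(1/c).
\]
Averaging over the oscillations shows that $\int_0^{c^2}\|A\|^2dt$ is bounded below as $c\to\infty$. By \eqref{sd2}, so is $\int_0^{c^2}\|f^d-\sff^d\|^2dt$. Since $f^d-\sff^d=(F^c-F^\infty)^d$, this proves \eqref{sharp}.
\end{proof}

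\section{Appendix}

We construct the test function used in Lemma \ref{LY}. It solves a conductivity problem of the kind considered by Spitzer and H\"arm \cite{SH}. Let $\sigma_T^\infty=\int\Phi^\infty M_T\,dq$.

\begin{lemma}\label{Lsp}
For $T\in[\frac12,2]$ there are $\varphi_T:\R^3\to\R^3$ and $\mathfrak s(T)>0$, both smooth in all variables, such that
\begin{equation}\label{spz}
2\nabla\cdot(\sigma_T^\infty M_T\nabla\varphi_{T,i})=-p_iM_T,\qquad2\int M_T\,\pa_j\varphi_{T,i}\,dp=\mathfrak s(T)\delta_{ij}.
\end{equation}
The derivatives of $\varphi_T$ in $(p,T)$ of order at most two grow at most polynomially in $p$. In particular, $2\int\varphi_T\,Q^\infty(M_T,g)\,dp=-\int pg\,dp$ whenever $g\in H^1_l$ with $l$ large.
\end{lemma}

\begin{proof}
By scaling we may take $\varphi_T(p)=T^2\varphi_1(p/\sqrt T)$, so let $T=1$ and drop the indices. Consider the Hilbert space of functions modulo constants with the inner product $2\int\sigma M\nabla\varphi\cdot\nabla\zeta$. Since $\sigma\gtrsim\jp p^{-3}$, the functional $\zeta\mapsto\int M\pa_i\zeta$ is bounded on it. Let $\varphi_i$ represent this functional. Then $\varphi_i$ solves the equation in \eqref{spz}, and it is smooth by elliptic regularity. Taking $\zeta=\varphi_j$ and using rotational symmetry gives the second identity, with $\mathfrak s>0$.

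We have $\sigma p\cdot p\approx\jp p^{-1}$ for $|p|\ge1$, and $\nabla\cdot(\sigma p)=8\pi M$. So $\Psi=C\jp p^5$ satisfies $-2\nabla\cdot(\sigma M\nabla\Psi)\ge|p|M$ outside a fixed ball, for all large $C$. Choose $C$ so that also $|\varphi_i|\le\Psi$ in that ball. Test the difference of the two relations with $(\pm\varphi_i-\Psi)_+$. This is legitimate by the weighted Poincar\'e inequality in the proof of Lemma \ref{Lco}, and it gives $|\varphi_i|\le\Psi$ everywhere.

After division by $M$, the equation has smooth coefficients with polynomially bounded derivatives, and its ellipticity constant is at least $\delta_0\jp p^{-3}$. Interior Schauder estimates on balls of polynomially small radius give the bounds on the derivatives. The last assertion follows from $Q^\infty(M,g)=\nabla\cdot(\sigma M\nabla(g/M))$ by two integrations by parts.
\end{proof}

\end{document}
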